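\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf Sharp Oracle Inequalities for Aggregation of Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ copies of an arbitrary unknown quantum state in dimension $d$ and a
dictionary of $M$ candidate states, we construct an explicit estimator whose
expected relative entropy loss exceeds that of the best candidate by
$O(n^{-1}\log M\,\log(n\min(M,d)))$. This is a quantum counterpart of the
aggregation theorem of Catoni and Yang. We also prove a lower bound of order
$n^{-1}\log M\log n$ for $\log_2M\le\min(n,d-1)$. In this range, if either $M$
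or $d$ is at most polynomial in $n$, the optimal rate of quantum aggregation
is therefore the classical rate multiplied by $\log n$. A bound in deviation
and a sparsity oracle inequality for Gibbs states are also given.
\end{abstract}

\section{Main Results}

Let $\cS_d$ be the set of $d\times d$ density matrices, or states (positive
semidefinite matrices of unit trace), and suppose that $n\ge2$ systems are
prepared independently in an unknown state $\rho\in\cS_d$. A measurement of
$l$ of these systems is a family $\{F_j\}$ of positive semidefinite operators
on $(\mathbb C^d)^{\otimes l}$ with $\sum_jF_j=I$. It returns the outcome $j$
with probability $\tr(\rho^{\otimes l}F_j)$. An estimator
$\hat\rho\in\cS_d$ is a function of the outcome of a measurement of the $n$
systems (continuous outcomes are allowed). Its loss is the quantum relative
entropy
$$
D(\rho\|\hat\rho):=\tr\rho(\log\rho-\log\hat\rho),
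$$
which is $+\infty$ unless the support of $\hat\rho$ contains that of $\rho$.

Let $\sigma_1,\dots,\sigma_M\in\cS_d$ be known states, called the dictionary.
We do not assume that $\rho$ is close to any of them. The problem of
\emph{model selection aggregation} is to find the smallest remainder $\Delta$
for which some estimator satisfies
\begin{equation}\label{goal}
\E D(\rho\|\hat\rho)\le\min_{1\le j\le M}D(\rho\|\sigma_j)+\Delta
\qquad\text{for all }\rho\in\cS_d .
\end{equation}
Such an oracle inequality is called \emph{sharp} because the minimum enters it
with constant one. Denote by $\Delta(n,M,d)$ the infimum of the remainders
that can be achieved for every dictionary of size $M$ in $\cS_d$.

For probability distributions, the optimal remainder is of order $(\log M)/n$
(Yang (2000), Catoni (2004), Lecu\'e (2006)). It is attained by the
progressive mixture estimator, which evaluates all $M$ likelihoods on the same
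sample. In the quantum problem the log-likelihoods $\log\sigma_j$ do not
commute, and measuring one of them disturbs the sample. Using separate copies
for each $j$ would cost a factor $M$. We show that a remainder of order
$(\log M)/n$ can nevertheless be achieved up to one logarithmic factor, and
that a logarithmic factor is necessary.

Fix an invertible state $\omega$ and a number $K\ge1$ such that
\begin{equation}\label{K}
\sigma_j\le K\omega,\quad j=1,\dots,M,\qquad\text{and put}\quad
\Lambda:=\log(n^2K).
\end{equation}
This does not restrict the dictionary. One can always take $K=d$ with
$\omega=I/d$, or $K=M+1$ with $\omega=(I/d+\sum_j\sigma_j)/(M+1)$. Fix also
weights $\pi_j>0$ with $\sum_j\pi_j=1$.

The estimator is built from the following \emph{selection rule}. Its input is
an integer $k\ge1$ and a finite family of positive definite $d\times d$
matrices $X_j$ with weights $\pi_j$. For $l\ge0$, let
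\begin{equation}\label{povm}
W_l:=\sum_j\pi_jX_j^{\otimes l},\qquad
F_{l,j}:=\int_0^\infty(W_l+y)^{-1}\,\pi_jX_j^{\otimes l}\,(W_l+y)^{-1}\,dy,
\end{equation}
so that $W_0=1$ and $F_{0,j}=\pi_j$. Since
$\int_0^\infty W_l(W_l+y)^{-2}dy=I$, the family $\{F_{l,j}\}_j$ is a
measurement. The rule draws $l$ uniformly from $\{0,\dots,k-1\}$, applies this
measurement to $l$ unused copies of $\rho$, and returns the outcome $J$.

Let $N:=\lceil\log_2n\rceil$ and $\tau_0:=\omega$. For $s=1,\dots,N$, apply
the selection rule with
\begin{equation}\label{stage}
X_j=I+\frac1{4\Lambda}\Bigl(\log\frac{\tau_{s-1}+\sigma_j}2-\log\tau_{s-1}\Bigr),
\qquad k=k_s:=\Bigl\lceil\frac n3\Bigl(\frac23\Bigr)^{N-s}\Bigr\rceil,
\end{equation}
and, if $J_s$ is its outcome, put $\tau_s:=(\tau_{s-1}+\sigma_{J_s})/2$. The
estimator is $\hat\rho:=\tau_N$. It uses at most $\sum_s(k_s-1)<n$ copies.

\begin{theorem}\label{upper}
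For all $\rho\in\cS_d$,
\begin{equation}\label{main}
\E D(\rho\|\hat\rho)\le\min_{1\le j\le M}
\Bigl[D(\rho\|\sigma_j)+\frac{\Lambda}{n}\Bigl(48\log\frac1{\pi_j}+1\Bigr)\Bigr].
\end{equation}
In particular, for $M\ge2$,
$$
\Delta(n,M,d)\le\frac{50\,\log M\,\log\bigl(n^2\min(M+1,d)\bigr)}{n}.
$$
\end{theorem}

A mixture can have a smaller loss than every element of the dictionary, so
Markov's inequality does not turn (\ref{main}) into a bound in probability.
Such a bound holds for a modified estimator.

\begin{theorem}\label{deviation}
There is a numerical constant $C>0$ with the following property. For every
$t\ge1$ there is an estimator $\tilde\rho$ such that, for all $\rho\in\cS_d$,
with probability at least $1-e^{-t}$,
$$
D(\rho\|\tilde\rho)\le\min_{1\le j\le M}D(\rho\|\sigma_j)
+C\,\frac{\Lambda\,t\,(t+\log(M\Lambda))}{n}.
$$
\end{theorem}

The next theorem shows that the classical rate is out of reach, even when
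$\rho$ belongs to the dictionary.

\begin{theorem}\label{lower}
Let $m$ be an integer with $1\le m\le\min(n,d-1)$. There is a dictionary of
$2^m$ pure states in $\cS_d$, satisfying (\ref{K}) with $K=m+2$, such that
every estimator $\check\rho$ obeys
$$
\max_j\E_{\sigma_j}D(\sigma_j\|\check\rho)\ge\frac{m\log(16n)}{96\,n}.
$$
\end{theorem}

Take $m=\lfloor\log_2M\rfloor$ and repeat some states if necessary.
Theorems \ref{upper} and \ref{lower} then give, for every fixed $a\ge2$,
\begin{equation}\label{rate}
\Delta(n,M,d)\asymp_a\frac{\log M\,\log n}{n}
\qquad\text{if }\ 2\le M\le2^{\min(n,d-1)},\quad\min(M,d)\le n^a .
\end{equation}
This covers dictionaries of polynomial size in arbitrarily high dimension, as
well as dictionaries of exponential size in polynomial dimension. The
condition $\min(M,d)\le n^a$ can be dropped if one considers only dictionaries
satisfying (\ref{K}) with $K\le n^a$.

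The weights in (\ref{main}) make it possible to adapt to the complexity of the
oracle. For instance, let $A_1,\dots,A_p$ be Hermitian matrices of operator
norm at most one, and consider the Gibbs states
$$
\sigma_\theta:=\frac{e^{A(\theta)}}{\tr e^{A(\theta)}},\qquad
A(\theta):=\sum_{i=1}^p\theta_iA_i .
$$
Let $|\theta|_0$ be the number of nonzero coordinates of $\theta$.

\begin{corollary}\label{gibbs}
For every $b\ge1$ there is an estimator $\hat\rho$ such that, for all
$\rho\in\cS_d$,
$$
\E D(\rho\|\hat\rho)\le\inf_{\theta\in[-b,b]^p}\Bigl[D(\rho\|\sigma_\theta)
+\frac{51\log(n^2d)}{n}\bigl(1+|\theta|_0\log(2bnp^2)\bigr)\Bigr].
$$
\end{corollary}

The matrices $A_i$ need not be local or commute, and the inverse temperature
enters the remainder only through $\log b$.

To our knowledge, the best remainder in (\ref{goal}) with logarithmic
dependence on $M$ and $d$ that follows from earlier work is of order
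$\log(nd)\sqrt{(\log M)/n}$. It is obtained by applying the optimal threshold
search of Chen, O'Donnell, Pelecanos and Wright (2026, Appendix A) to the
logarithms of the smoothed states $(1-1/n)\sigma_j+I/(nd)$. The dimension-free
shadow tomography of Jeronimo, Huang and Liu (2026) and of Grewal, Pelecanos,
Spilecki, Tang and Wright (2026) also leads to a remainder that decays as
$n^{-1/2}$. No rule that selects one candidate can improve this exponent, even
classically (Juditsky, Rigollet and Tsybakov (2008)). Quantum hypothesis
selection (B\u adescu and O'Donnell (2021)) concerns the trace distance and
has a leading constant of about three. Hiroka, Hsieh and Shirakawa (2026)
predict non-i.i.d.\ sources in trace distance, assuming that the source
belongs to the model. For low rank states, bounds in relative entropy were
proved by Koltchinskii and Xia (2015) and by Flammia and O'Donnell (2024), with
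errors that grow polynomially in $d$. Hayashi, Dasgupta and Warsi (2026) found
the exact minimax risk over all pure states. Their formula already displays
the factor $\log n$ that Theorem \ref{lower} establishes for finite
dictionaries.

Several ingredients of our proof have precedents. The integral in
(\ref{povm}) is the variant of the pretty good measurement introduced by Beigi
and Tomamichel (2023). Telescoping over a random sample size goes back to
Barron (1987). It is also used by Chen et al.\ (2026) and Jeronimo et al.\
(2026), who combine it with recovery maps and a prior on the unknown state.
Lemma \ref{select} below needs only weights on the dictionary, and it is
sensitive to variances, which is essential for a fast rate. Greedy mixtures
appear in Li and Barron (1999). The idea of keeping the leading constant equal
to one by letting the curvature of the loss absorb the random error is used in
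Audibert (2007), Koltchinskii (2012) and Lecu\'e and Rigollet (2014).
Lemma \ref{curv} provides the noncommutative, dimension-free curvature bound
that this idea requires here.

Our results have the following limits. When $K$ is superpolynomial in $n$, the
upper and lower bounds differ by a factor of order $\log K/\log n$, and we do
not know which one is correct. We do not claim that Theorem \ref{deviation}
has the optimal dependence on $t$, or that the measurements can be implemented
efficiently.

\section{Proofs}

Write $\cE(\sigma):=D(\rho\|\sigma)$. This is a convex function of $\sigma$.
We use the operator monotonicity of the logarithm and the representation
\begin{equation}\label{log}
\log A=\int_0^\infty\bigl((1+y)^{-1}I-(A+y)^{-1}\bigr)\,dy,\qquad A>0 .
\end{equation}
If $\tau$ is invertible and $\sigma\le R\tau$, monotonicity gives
\begin{equation}\label{start}
\cE(\tau)\le\cE(\sigma)+\log R
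\end{equation}
(for singular $\sigma$, add a multiple of $I$ that tends to zero). The upper
bounds rest on two lemmas. The first one describes the selection rule.

\begin{lemma}\label{select}
For all $\rho\in\cS_d$ and all $j$, the outcome $J$ of the selection rule
satisfies
$$
\E\tr\rho(X_J-I)\ge\tr\rho\log X_j-\frac1k\log\frac1{\pi_j}.
$$
\end{lemma}

\begin{proof}
For positive definite $A$ and $B$,
$$
B^{-1}-A^{-1}+A^{-1}(B-A)A^{-1}=A^{-1}(B-A)B^{-1}(B-A)A^{-1}\ge0 .
$$
Apply this to $A+y$ and $B+y$ and integrate. By (\ref{log}),
\begin{align*}
\log B-\log A&\le\int_0^\infty(A+y)^{-1}(B-A)(A+y)^{-1}dy\\
&=\int_0^\infty(A+y)^{-1}B(A+y)^{-1}dy-I .
\end{align*}
For $A=W_l\otimes I$ and $B=W_{l+1}=\sum_i\pi_iX_i^{\otimes l}\otimes X_i$,
this reads
$$
\log W_{l+1}-(\log W_l)\otimes I\le\sum_iF_{l,i}\otimes(X_i-I).
$$
Let $a_l:=\tr\rho^{\otimes l}\log W_l$, so that $a_0=0$. Taking the trace
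against $\rho^{\otimes(l+1)}$, we get
$$
a_{l+1}-a_l\le\sum_i\tr(\rho^{\otimes l}F_{l,i})\,\tr\rho(X_i-I).
$$
Averaging over $l=0,\dots,k-1$ yields $a_k/k\le\E\tr\rho(X_J-I)$. On the other
hand, $W_k\ge\pi_jX_j^{\otimes k}$, and hence
$a_k\ge\log\pi_j+k\tr\rho\log X_j$.
\end{proof}

We will apply the lemma to $X_j=I+\eta H_j$, where $\eta>0$, the matrices
$H_j$ are Hermitian, and $\eta H_j\ge-I/2$. Since $\log(1+x)\ge x-x^2$ for
$x\ge-1/2$, it then gives, for all $j$,
\begin{equation}\label{second}
\E\tr\rho H_J\ge\tr\rho H_j-\eta\tr\rho H_j^2-\frac1{\eta k}\log\frac1{\pi_j}.
\end{equation}
The second lemma bounds the quadratic term by the convexity gap of the loss.
It involves no lower bound on the eigenvalues of any of the states.

\begin{lemma}\label{curv}
Let $\sigma,\tau\in\cS_d$, where $\tau$ is invertible and
$\cE(\sigma)<\infty$. Suppose that $\mu:=(\sigma+\tau)/2\le R\tau$. Then, for
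all $u>1$,
$$
\tr\rho(\log\mu-\log\tau)^2\le
2\log u\,\bigl(\cE(\sigma)+\cE(\tau)-2\cE(\mu)\bigr)+\frac{2R}u .
$$
\end{lemma}

\begin{proof}
Let $V:=\mu-\tau=\sigma-\mu$, so that $-\mu\le V\le\mu$. For $y>0$, put
$$
G_y:=(\mu+y)^{-1/2},\qquad Z_y:=G_yVG_y .
$$
Then $-I<Z_y<I$ and
$$
(\tau+y)^{-1}=G_y(I-Z_y)^{-1}G_y,\qquad(\sigma+y)^{-1}=G_y(I+Z_y)^{-1}G_y .
$$
Consequently,
\begin{align*}
H_y&:=(\tau+y)^{-1}-(\mu+y)^{-1}=G_y\,Z_y(I-Z_y)^{-1}G_y,\\
\Gamma_y&:=(\sigma+y)^{-1}+(\tau+y)^{-1}-2(\mu+y)^{-1}
=2G_y\,Z_y^2(I-Z_y^2)^{-1}G_y\ge0 .
\end{align*}
Fix a unit vector $v$ in the support of $\sigma$. By (\ref{log}),
$H:=\log\mu-\log\tau=\int_0^\infty H_y\,dy$ and
$$
\gamma(v):=\int_0^\infty\langle v,\Gamma_yv\rangle\,dy
=\langle v,(2\log\mu-\log\sigma-\log\tau)v\rangle .
$$

We bound $\langle w,H_yv\rangle$, for an arbitrary vector $w$, in two ways.
First, use the factorization
$$
\frac z{1-z}=\sqrt{\frac{1+z}{1-z}}\cdot\frac z{\sqrt{1-z^2}},\qquad|z|<1,
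$$
at $Z_y$. The Cauchy--Schwarz inequality and the bound $1+z\le2$ give
\begin{equation}\label{near}
|\langle w,H_yv\rangle|^2\le
\langle w,(\tau+y)^{-1}w\rangle\,\langle v,\Gamma_yv\rangle .
\end{equation}
Second, $H_y=(\tau+y)^{-1}V(\mu+y)^{-1}$. Since
$\|\mu^{-1/2}V\mu^{-1/2}\|\le1$ and $\mu\le R\tau$,
\begin{equation}\label{far}
|\langle w,H_yv\rangle|^2\le
R\,\langle w,\tau(\tau+y)^{-2}w\rangle\,\langle v,\mu(\mu+y)^{-2}v\rangle .
\end{equation}

Let $P_y$ be the spectral projector of $\tau$ corresponding to the eigenvalues
$\lambda$ with $y\le(u-1)\lambda$. Integrating on each eigenspace, we find
\begin{gather*}
\int_0^\infty P_y(\tau+y)^{-1}dy=(\log u)I,\qquad
\int_0^\infty(I-P_y)\,\tau(\tau+y)^{-2}dy=\frac Iu,\\
\int_0^\infty\mu(\mu+y)^{-2}dy=I .
\end{gather*}
Given a unit vector $x$, apply (\ref{near}) with $w=P_yx$ and (\ref{far}) with
$w=(I-P_y)x$. The Cauchy--Schwarz inequality in $y$ then yields
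$$
|\langle x,Hv\rangle|\le\sqrt{\gamma(v)\log u}+\sqrt{R/u}.
$$
Hence $\|Hv\|^2\le2\gamma(v)\log u+2R/u$. The eigenvectors of $\rho$ with
nonzero eigenvalues lie in the support of $\sigma$. Averaging over them, with
the eigenvalues as weights, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $j$ with $\cE(\sigma_j)<\infty$ and let $r_s:=\cE(\tau_s)-\cE(\sigma_j)$.
This quantity may be negative. Condition on the first $s-1$ stages and write
$$
\tau:=\tau_{s-1},\qquad\mu_i:=\frac{\tau+\sigma_i}2,\qquad
H_i:=\log\mu_i-\log\tau,\qquad\eta:=\frac1{4\Lambda}.
$$
Since $\mu_i\ge\tau/2$ and $\Lambda>1$, we have $\eta H_i\ge-I/2$. Thus the
matrices in (\ref{stage}) are positive definite and (\ref{second}) applies.
Also, $\tau\ge2^{-(s-1)}\omega\ge\omega/n$, so $\mu_j\le nK\tau$.
Lemma \ref{curv} with $R=nK$ and $u=n^2K$ gives
$$
\tr\rho H_j^2\le2\Lambda\Gamma+\frac2n,\qquad
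\Gamma:=\cE(\sigma_j)+\cE(\tau)-2\cE(\mu_j).
$$
Moreover,
$$
\tr\rho H_j=\cE(\tau)-\cE(\mu_j)=\frac{r_{s-1}}2+\frac\Gamma2,\qquad
\tr\rho H_{J_s}=r_{s-1}-r_s .
$$
Substitute these relations in (\ref{second}). Since $2\eta\Lambda=1/2$, the
terms containing $\Gamma$ cancel. After removing the conditioning, we obtain
$$
\E r_s\le\frac12\E r_{s-1}+\frac{2\eta}n+\frac{4\Lambda}{k_s}\log\frac1{\pi_j}.
$$
We have $r_0\le\log K$ by (\ref{start}), $2^{-N}\le1/n$, and
$$
\sum_{s=1}^N\frac{2^{-(N-s)}}{k_s}\le\frac3n\sum_{i\ge0}\Bigl(\frac34\Bigr)^i=\frac{12}n .
$$
Iterating the recursion, we get
$$
\E r_N\le\frac{\log K+4\eta}n+\frac{48\Lambda}n\log\frac1{\pi_j}.
$$
Since $\log K+4\eta\le\log K+1\le\Lambda$, this proves (\ref{main}). For the
second claim, take $\pi_j=1/M$ and $K=\min(M+1,d)$, and use $1\le2\log M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gibbs}]
Apply Theorem \ref{upper} with $K=d$ to the states $\sigma_{\theta'}$, where
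$\theta'$ ranges over $(np)^{-1}\mathbb Z^p\cap[-b,b]^p$, with weights
proportional to $(2bnp^2)^{-|\theta'|_0}$. Each coordinate takes at most
$2bnp$ nonzero values, so these numbers add up to at most $(1+1/p)^p\le e$.
Therefore $\log(1/\pi_{\theta'})\le1+|\theta'|_0\log(2bnp^2)$.

Given $\theta\in[-b,b]^p$, round its coordinates towards zero to obtain a grid
point $\theta'$. Then $|\theta'|_0\le|\theta|_0$ and
$\|A(\theta)-A(\theta')\|\le1/n$. The function $A\mapsto\log\tr e^A$ is
$1$-Lipschitz in the operator norm, so
$\cE(\sigma_{\theta'})\le\cE(\sigma_\theta)+2/n$. The claim now follows from
(\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{deviation}]
We may assume that $\min_j\cE(\sigma_j)<\infty$. Put
$$
r(\tau):=\bigl(\cE(\tau)-\min_j\cE(\sigma_j)\bigr)_+,\qquad
R:=n^3K,\qquad L:=\lceil\log_2(nR)\rceil .
$$
Below, $C$ denotes numerical constants that may change from line to line.

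We first describe one stage. It starts from an invertible state $\tau$ with
$\sigma_j\le R\tau$ for all $j$, and has a budget of $B\le n$ copies and a
confidence parameter $t'\ge1$. Let $\cC$ be the family consisting of $\tau$
and the states
$$
\nu_{j,i}:=\tau+2^{-i}(\sigma_j-\tau),\qquad1\le j\le M,\quad1\le i\le L .
$$
For $\nu\in\cC$, let $H_\nu:=\log\nu-\log\tau$ and
$g(\nu):=\tr\rho H_\nu=\cE(\tau)-\cE(\nu)$. Let $g^*:=\max_{\cC}g\ge0$. By
convexity of $\cE$, applied to the midpoints $\nu_{j,1}$, we have
$g^*\ge r(\tau)/2$. Since $\tau/2\le\nu\le R\tau$, the spectrum of $H_\nu$
lies in $[-\log2,2\Lambda]$. We claim that
\begin{equation}\label{bern}
\tr\rho H_\nu^2\le16\Lambda\bigl(2g^*-g(\nu)\bigr)+\frac8n,\qquad\nu\in\cC .
\end{equation}
If $\nu=\tau$ or $\nu=\nu_{j,L}$, then $(1-1/n)\tau\le\nu\le(1+1/n)\tau$.
Hence $\|H_\nu\|\le2/n$, and (\ref{bern}) holds. Otherwise,
$\mu:=(\nu+\tau)/2$ belongs to $\cC$, so
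$$
\cE(\nu)+\cE(\tau)-2\cE(\mu)=2g(\mu)-g(\nu)\le2g^*-g(\nu).
$$
We have $\mu\le R\tau$, $\mu\le R\nu$ and
$H_\nu^2\le2(\log\mu-\log\tau)^2+2(\log\mu-\log\nu)^2$. Applying
Lemma \ref{curv} to both terms, with $u=nR\le e^{2\Lambda}$, gives
(\ref{bern}).

Let $q:=\lceil2(t'+1)\rceil$ and $k:=\lfloor B/(2q)\rfloor$. Suppose first
that $k\ge1$, and put $\delta:=\Lambda(t'+\log(M\Lambda))/k$. Apply the
selection rule to $X_\nu=I+H_\nu/(256\Lambda)$, $\nu\in\cC$, with uniform
weights. By (\ref{second}) and (\ref{bern}) at a maximizer of $g$, its outcome
$\nu$ satisfies
$$
\E\bigl(g^*-g(\nu)\bigr)\le g^*/16+C\delta .
$$
The variable $g^*-g(\nu)$ is nonnegative, so $g(\nu)\ge7g^*/8-C\delta$ with
probability at least $1/2$. Run the rule $q$ times. With probability at least
$1-e^{-t'}/2$, one of the $q$ outcomes, say $\nu^\circ$, satisfies this bound.

For each outcome $\nu$, measure the observable $H_\nu$ on $k$ unused copies
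and let $\hat g(\nu)$ be the average of the results. Each result has mean
$g(\nu)$, second moment $\tr\rho H_\nu^2$, and absolute value at most
$2\Lambda$. By Bernstein's inequality, (\ref{bern}) and the union bound, with
probability at least $1-e^{-t'}/2$ all $q$ outcomes satisfy
$$
|\hat g(\nu)-g(\nu)|\le\frac{2g^*-g(\nu)}{16}+C\delta .
$$
Let $\tau'$ be an outcome with the largest $\hat g$. On the intersection of
the two events,
$$
\frac{15}{16}g(\tau')+\frac{g^*}8+C\delta\ge\hat g(\tau')\ge\hat g(\nu^\circ)
\ge\frac{17}{16}\cdot\frac78\,g^*-\frac{g^*}8-C\delta .
$$
This implies $g(\tau')\ge g^*/2-C\delta\ge r(\tau)/4-C\delta$. Since
$1/k\le4q/B$, we conclude that, with probability at least $1-e^{-t'}$,
\begin{equation}\label{contr}
r(\tau')\le\frac34r(\tau)+C\,\frac{\Lambda t'(t'+\log(M\Lambda))}B .
\end{equation}
If $k=0$, put $\tau':=\tau$. Then (\ref{contr}) still holds, because $B<2q$
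and $r(\tau)\le2\Lambda$ by (\ref{start}). In both cases $\tau'\ge\tau/2$.

Start from $\omega$, run $N':=\lceil\log_{4/3}n\rceil$ stages, and let
$\tilde\rho$ be the final state. Since $2^{N'-1}\le n^3$, the condition
$\sigma_j\le R\tau$ holds at the start of every stage. At the stage that is
followed by $i$ further stages, take $B=(n/8)(7/8)^i$ and $t'=t+i+1$. The
budgets add up to at most $n$, and the failure probabilities add up to at most
$e^{-t}$. If no stage fails, (\ref{contr}) gives
$$
r(\tilde\rho)\le\frac{\log K}n
+C\,\frac{\Lambda t(t+\log(M\Lambda))}n\sum_{i\ge0}(i+2)^2\Bigl(\frac67\Bigr)^i,
$$
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $e_0,\dots,e_m$ be the first $m+1$ standard basis vectors of
$\mathbb C^d$, and let $\lambda:=1/(16n)$, so that $m\lambda\le1/16$. The
dictionary consists of the states $\sigma_\xi:=\psi_\xi\psi_\xi^*$, where
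$$
\psi_\xi:=\sqrt{1-m\lambda}\,e_0+\sqrt\lambda\sum_{i=1}^m\xi_ie_i,\qquad
\xi\in\{-1,1\}^m .
$$
If $P$ is the projector onto the span of $e_0,\dots,e_m$, then (\ref{K}) holds
with $\omega=(P+I/d)/(m+2)$ and $K=m+2$.

Let $\xi$ be uniformly distributed, let $Y$ be the outcome of an arbitrary
measurement of $\sigma_\xi^{\otimes n}$, and put
$\bar\rho:=\E(\sigma_\xi\mid Y)$. For every estimator
$\check\rho=\check\rho(Y)$,
\begin{equation}\label{bayes}
\E\bigl(D(\sigma_\xi\|\check\rho)\mid Y\bigr)=-\tr\bar\rho\log\check\rho
\ge-\tr\bar\rho\log\bar\rho,
\end{equation}
because $D(\bar\rho\|\check\rho)\ge0$ (cf.\ Tanaka and Komaki (2005)). It is
therefore enough to bound from below the expected entropy of $\bar\rho$, which
we regard as a real symmetric matrix of size $m+1$.

Let $\xi_{-i}$ denote $\xi$ without its $i$th coordinate, and put
$$
v_i:=\E\bigl(\operatorname{Var}(\xi_i\mid\xi_{-i},Y)\mid Y\bigr)\in[0,1].
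$$
If $\xi$ and $\xi'$ differ in one coordinate, then
$\langle\psi_\xi,\psi_{\xi'}\rangle=1-2\lambda$. The total variation distance
between the corresponding laws of $Y$ is at most the trace distance between
the two $n$-copy states, which is
$\sqrt{1-(1-2\lambda)^{2n}}\le\sqrt{4n\lambda}=1/2$. As in Assouad's lemma, it
follows that
\begin{equation}\label{vi}
\E v_i\ge1-\E\bigl|\E(\xi_i\mid\xi_{-i},Y)\bigr|\ge\frac12 .
\end{equation}

For $1\le i\le m$ and every real vector $x$ with $x_i=1$,
$$
\langle x,(\bar\rho+\lambda)x\rangle
\ge\E\bigl(\langle x,\psi_\xi\rangle^2\mid Y\bigr)+\lambda\ge\lambda(v_i+1).
$$
The minimum of the left-hand side over such $x$ equals
$1/((\bar\rho+\lambda)^{-1})_{ii}$. Hence, with $f(z):=z/(z+\lambda)$,
\begin{equation}\label{diag}
f(\bar\rho)_{ii}=1-\lambda\bigl((\bar\rho+\lambda)^{-1}\bigr)_{ii}
\ge\frac{v_i}{1+v_i}\ge\frac{v_i}2 .
\end{equation}

Let $p_0\ge\dots\ge p_m$ be the eigenvalues of $\bar\rho$, let $\phi_0$ be a
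unit eigenvector for $p_0$, and let $Q$ be the projector onto the span of
$e_1,\dots,e_m$. We have $p_0\ge\bar\rho_{00}=1-m\lambda\ge15/16$, so
$p_k\le1/16$ for $k\ge1$. Also,
$p_0\|Q\phi_0\|^2\le\tr Q\bar\rho=m\lambda$, so $\|Q\phi_0\|^2\le m/15$.
By (\ref{diag}),
$$
\frac12\sum_{i=1}^mv_i\le\tr Qf(\bar\rho)\le\frac m{15}+\sum_{k=1}^mf(p_k).
$$
Together with (\ref{vi}), this gives
$\E\sum_{k\ge1}f(p_k)\ge m/4-m/15\ge m/6$.

Finally, $z\log(1/z)\ge\lambda\log(1/\lambda)f(z)$ for $0\le z\le1/16$. For
$z\ge\lambda$, this holds because $z\log(1/z)$ is increasing on this interval
and $f\le1$. For $z\le\lambda$, it holds because $\lambda f(z)\le z$.
Therefore, by (\ref{bayes}),
$$
\E D(\sigma_\xi\|\check\rho)\ge\lambda\log\frac1\lambda\;\E\sum_{k=1}^mf(p_k)
\ge\frac{m\log(16n)}{96\,n}.
$$
The maximum of the risk over the dictionary is at least this average.
\end{proof}

\section*{References}
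{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal.
\emph{Advances in Neural Information Processing Systems} 20.

B\u adescu, C. and O'Donnell, R. (2021). Improved quantum data analysis.
\emph{Proc.\ 53rd ACM Symposium on Theory of Computing}.

Barron, A. (1987). Are Bayes rules consistent in information? In \emph{Open
Problems in Communication and Computation}. Springer.

Beigi, S. and Tomamichel, M. (2023). Lower bounds on error exponents via a new
quantum decoder. arXiv preprint.

Catoni, O. (2004). \emph{Statistical Learning Theory and Stochastic
Optimization}. Lecture Notes in Mathematics 1851. Springer.

Chen, S., O'Donnell, R., Pelecanos, A. and Wright, J. (2026). Online shadow
tomography matching the classical bounds. arXiv:2607.29686.

Flammia, S. and O'Donnell, R. (2024). Quantum chi-squared tomography and
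mutual information testing. \emph{Quantum} 8.

Grewal, S., Pelecanos, A., Spilecki, J., Tang, E. and Wright, J. (2026).
Pretty good shadow tomography. arXiv:2610.06781.

Hayashi, M., Dasgupta, A. and Warsi, N.\,A. (2026). Haar-Bayesian pure-state
prediction under relative-entropy loss: arbitrary-effect reduction and global
optimality. arXiv:2609.10072.

Hiroka, T., Hsieh, M.-H. and Shirakawa, Y. (2026). Universal inductive
inference of quantum states. arXiv:2609.36912.

Jeronimo, F.\,G., Huang, Q. and Liu, L. (2026). Dimension-free polylogarithmic
quantum shadow tomography. arXiv:2608.06345.

Juditsky, A., Rigollet, P. and Tsybakov, A. (2008). Learning by mirror
averaging. \emph{Ann.\ Statist.} 36, 2183--2206.

Koltchinskii, V. (2012). Sharp oracle inequalities in low rank estimation.
arXiv preprint.

Koltchinskii, V. and Xia, D. (2015). Optimal estimation of low rank density
matrices. arXiv:1507.05131.

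Lecu\'e, G. (2006). Lower bounds and aggregation in density estimation.
\emph{J.\ Mach.\ Learn.\ Res.} 7.

Lecu\'e, G. and Rigollet, P. (2014). Optimal learning with $Q$-aggregation.
\emph{Ann.\ Statist.} 42, 211--224.

Li, J. and Barron, A. (1999). Mixture density estimation. \emph{Advances in
Neural Information Processing Systems} 12.

Tanaka, F. and Komaki, F. (2005). Bayesian predictive density operators for
exchangeable quantum-statistical models. \emph{Phys.\ Rev.\ A} 71.

Yang, Y. (2000). Mixing strategies for density estimation. \emph{Ann.\
Statist.} 28, 75--87.
\par}

\end{document}
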